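\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title{Projections of Haefliger knots and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Zset}{\mathbf{Z}}
\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Cset}{\mathbf{C}}
\newcommand{\Hset}{\mathbf{H}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ImH}{\operatorname{Im}\mathbf{H}}
\newcommand{\co}{\colon\thinspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}\sloppy

\begin{abstract}
Takase proved that an immersion of the $3$-sphere in $5$-space is regularly
homotopic to the projection of an embedding in $6$-space exactly when its Smale
invariant is even, and that the knot type of the embedding can then be chosen
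at will. We give a short proof, in which the parity comes from the Borsuk--Ulam
theorem. It uses no Seifert surface, no signature formula and no classification
of knots. We also prove directly his theorem that every Haefliger knot has a
Seifert surface with any given normal direction, Hopf invariant or signature.
\end{abstract}
\maketitle

\section{Introduction}
Haefliger \cite{hae1,hae2} showed that smooth embeddings
$F\co S^3\hookrightarrow S^6$ can be knotted and are classified by an integer
$\Omega(F)$. Such a \textit{Haefliger knot} bounds a Seifert surface $V$,
a $4$-manifold in $S^6$, and by \cite{takase2} (see also \cite{b-h})
\[
\Omega(F)=-\frac18\bigl(\sigma(V)+H_V\bigr),
\]
where $\sigma(V)$ is the signature and $H_V$ is the Hopf invariant of the
outward normal field.

Takase \cite{takase3} proved that, for a given knot, either $\sigma(V)$ or
$H_V$ can be any integer. From this he deduced that \textit{the immersions
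$S^3\looparrowright\Rset^5$ which occur, up to regular homotopy, as projections
of a given Haefliger knot are precisely those with even Smale invariant}.
His proof, the only complete one we know of, combines the above formula with
Ekholm and Sz\H{u}cs' formula \cite{e-s} for the Smale invariant. It also needs
Haefliger's classification, the equality of $-H_V$ with the square $e^2$ of the
normal Euler class, the congruence $\sigma(V)\equiv e^2\pmod 8$, Hirsch's
h-principle and the Compression Theorem \cite{r-s}.

We show that the two results are independent of each other and that each has a
short proof. Of the ingredients just listed we keep only the last, and we prove
the case of it that we need.

In \S\ref{sect:seifert} we treat Seifert surfaces. We first construct one in
any given normal direction, by transversality, and this realises every Hopf
invariant (Corollary~\ref{cor:hopf}). Every signature is then obtained from one
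explicit surface (Corollary~\ref{cor:signature}).

In \S\ref{sect:proj}, which can be read on its own, we treat projections
(Theorems~\ref{thm:proj} and \ref{thm:proj2}). The main point is
Proposition~\ref{prop:essential}: in the quaternionic parallelisation of $S^3$,
the differential of an embedding in $\Rset^6$ is never null-homotopic, because
a null-homotopy would complete the secants of the embedding to an odd map
$S^6\to\Rset^6\smallsetminus\{0\}$. Apart from the Borsuk--Ulam theorem,
that section quotes only Smale's classification of immersions and
the first non-zero homotopy group of a Stiefel manifold.

Manifolds, immersions, embeddings and isotopies are of class $C^\infty$, and
cohomology has integer coefficients. A vector field along a submanifold is
called \textit{normal} if it is nowhere tangent to it. We write `$\approx$' for
isomorphic groups and `$\simeq$' for homotopic maps.

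\section{Seifert surfaces of a Haefliger knot and their invariants}
\label{sect:seifert}
In this section $F\co S^3\hookrightarrow S^6$ is any embedding, and $K$ is the
oriented submanifold $F(S^3)$. We reprove
\cite[Corollaries~2.13, 2.14 and 2.15]{takase3}.

\begin{defn}
A \textit{Seifert surface} for $F$ is a compact connected oriented
$4$-dimensional submanifold $V\subset S^6$ with oriented boundary $K$.
\end{defn}

The complement $S^6\smallsetminus K$ is simply connected by general position.
By Alexander duality, the inclusion of a meridian $2$-sphere into it is a
homology equivalence, and hence a homotopy equivalence. The classical Hopf
invariant therefore identifies $\pi_3(S^6\smallsetminus K)=\pi_3(S^2)$ with
$\Zset$.

\begin{defn}
The \textit{Hopf invariant} of a normal field $\nu$ of $K$ is the class in
$\pi_3(S^6\smallsetminus K)=\Zset$ of $F$ pushed off along $\nu$.
We write $H_V$ for the Hopf invariant of the outward normal field of $K$ in a
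Seifert surface $V$.
\end{defn}

\subsection{Seifert surfaces with given normal directions}
We use Thom's representation of a codimension two class as the preimage of a
hyperplane. It has been applied to $3$-manifolds in $6$-space before, for
example in \cite[\S\S1--2]{skopenkov}.

\begin{prop}\label{prop:normal}
Every normal field $\nu$ of $K$ is the outward normal field of some Seifert
surface for $F$.
\end{prop}

\begin{proof}
All vector bundles over $S^3$ are trivial, so $\nu$ extends to a normal framing.
Thus $K=S^3\times\{0\}$ has a tubular neighbourhood $N=S^3\times D^3$ in which
$\nu$ has a constant direction $-a$, with $a\in S^2$. Define
\[
g\co N\smallsetminus K\to S^2=\Cset P^1\subset\Cset P^\infty,
\qquad g(x,y)=y/|y|.
\]
Since $\Cset P^\infty$ is a $K(\Zset,2)$, the only obstruction to extending $g$
over the compact manifold $X=S^6\smallsetminus\Int N$ lies in
$H^3(X,\partial X)\approx H^3(S^6,N)=0$. So $g$ extends to a map
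$S^6\smallsetminus K\to\Cset P^n$ for some $n$.

Let $L\subset\Cset P^n$ be a hyperplane meeting $\Cset P^1$ only at $a$.
Near $K$, the map $g$ is smooth and transverse to $L$. We make it so everywhere
without changing it near $K$. Then $K\cup g^{-1}(L)$ is a compact $4$-manifold
with boundary $K$, and near $K$ it equals $\{(x,ta):t\ge0\}$. It is orientable
because $L$ is co-oriented. Its component containing $K$, suitably oriented,
is the required surface.
\end{proof}

\begin{cor}\label{cor:hopf}
Every integer is the Hopf invariant of a Seifert surface for $F$.
\end{cor}

\begin{proof}
Fix a tubular neighbourhood $N=S^3\times D^3$. A smooth map $u\co S^3\to S^2$
is then a normal field, with push-off $x\mapsto(x,u(x))$. This represents
$(1,[u])$ in $\pi_3(\partial N)=\pi_3(S^3)\oplus\pi_3(S^2)$. Its image in
$\pi_3(S^6\smallsetminus K)=\pi_3(S^2)$ is $c+[u]$, where $c$ does not depend on
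$u$. Hence normal fields realise every Hopf invariant, and
Proposition~\ref{prop:normal} applies.
\end{proof}

\subsection{Seifert surfaces with given signatures}
As in \cite{takase3}, we change the signature by adding punctured complex
projective planes with unknotted boundary. There they are produced by the
h-principle, and the boundary is recognised by computing $\Omega$. We use
instead the mapping cylinder of the Hopf map $h\co S^3\to S^2$, placed in the
join $S^3*S^2=S^6$. This model is well known from the embedding of $\Cset P^2$
in $\Rset^7$; to our knowledge it is due to Bo\'echat and Haefliger \cite{b-h}.

\begin{prop}\label{prop:model}
A great sphere $S^3\subset S^6$ bounds an orientable $4$-manifold $P\subset S^6$
of signature $\pm1$.
\end{prop}

\begin{proof}
Let $S^6$ be the unit sphere of $\Cset^2\times\Rset^3$, with coordinates
$(z,y)$. For $u\in S^2=\Cset P^1$ let $\ell_u\subset\Cset^2$ be the
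corresponding line, and put
\[
P=\bigl\{\bigl(z,\sqrt{1-|z|^2}\,u\bigr):u\in S^2,\ z\in\ell_u,\ |z|\le1\bigr\}.
\]
Where $y\ne0$, in the coordinates $(z,y/|y|)\in\Int D^4\times S^2$, this is the
open disc bundle of the tautological line bundle. Where $z\ne0$, in the
coordinates $(z/|z|,y)\in S^3\times\Int D^3$, it is $\{(x,th(x)):0\le t<1\}$.
So $P$ is a smooth submanifold with boundary $\{y=0\}$. It is a disc bundle
over $S^2$ with Euler number $\pm1$, so its intersection form is $(\pm1)$.
\end{proof}

\begin{cor}\label{cor:signature}
Every integer is the signature of a Seifert surface for $F$.
\end{cor}

\begin{proof}
Take a Seifert surface $V$ from Proposition~\ref{prop:normal}. Isotope $P$,
with either orientation, into a ball disjoint from $V$, and form the boundary
connected sum along an arc. The signature changes by $+1$ or by $-1$, as we
choose. The new boundary is the connected sum of $K$ with an unknot, so an
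ambient isotopy carries it back to $K$. Now iterate.
\end{proof}

\section{Immersed projections of a Haefliger knot}\label{sect:proj}
Write $\Rset^6=\Rset^5\times\Rset$, let $p\co\Rset^6\to\Rset^5$ be the
projection and let $e=(0,1)$ be the vertical unit vector. We denote the Smale
invariant by $\omega$. Our aim is to prove the following two theorems,
which are \cite[Theorems~3.1 and 3.2]{takase3}.

\begin{thm}\label{thm:proj}
Suppose that $f\co S^3\looparrowright\Rset^5$ is an immersion and $\omega(f)$
is even. Then every embedding $F\co S^3\hookrightarrow\Rset^6$ is isotopic to
an embedding $F'$ for which $p\circ F'$ is an immersion regularly homotopic
to $f$.
\end{thm}

\begin{thm}\label{thm:proj2}
Suppose that $F\co S^3\hookrightarrow\Rset^6$ is an embedding and $f=p\circ F$
is an immersion. Then $\omega(f)$ is even.
\end{thm}

Together they give:

\begin{cor}
A regular homotopy class of immersions $S^3\looparrowright\Rset^5$ contains the
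projection of an embedding in $\Rset^6$ if and only if its Smale invariant is
even. In that case the embedding can be taken in any isotopy class, including
that of the unknot.
\end{cor}

We interpret the parity of $\omega$ in \S\ref{subsect:parity}, show how to make
a normal field vertical in \S\ref{subsect:flow}, and prove the theorems in
\S\ref{subsect:proof}.

\subsection{The parity of the Smale invariant}\label{subsect:parity}
Let $V_{n,k}$ be the space of injective linear maps $\Rset^k\to\Rset^n$, that
is, of $k$-frames in $\Rset^n$. It deformation retracts onto the orthonormal
frames. The spaces $V_{5,3}$, $V_{6,3}$ and $V_{6,4}$ are simply connected, so
we may ignore base points.

Regard $S^3$ as the unit sphere in the quaternions $\Hset$, and $S^2$ as the
unit sphere in $\ImH=\Rset^3$. For an immersion $g\co S^3\to\Rset^n$ define
\[
Dg\co S^3\to V_{n,3},\qquad Dg(x)\,v=dg_x(xv)\quad(v\in\ImH).
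\]
Let $\iota\co S^3\subset\Rset^4\subset\Rset^5$ be the inclusion. Computed in
this parallelisation of $S^3$, the Smale invariant of
$f\co S^3\looparrowright\Rset^5$ is
\[
\omega(f)=[Df]-[D\iota]\in\pi_3(V_{5,3})\approx\Zset.
\]
We quote three classical facts.
\begin{itemize}
\item[(a)] Two immersions $S^3\looparrowright\Rset^5$ are regularly homotopic
if and only if their Smale invariants are equal \cite{smale}.
\item[(b)] $\pi_3(V_{6,3})\approx\Zset_2$ \cite[\S25.6]{steenrod}.
\item[(c)] There is no continuous map
$\Phi\co S^6\to\Rset^6\smallsetminus\{0\}$ with $\Phi(-w)=-\Phi(w)$ for all $w$
(the Borsuk--Ulam theorem \cite{borsuk}).
\end{itemize}

\begin{prop}\label{prop:essential}
If $F\co S^3\hookrightarrow\Rset^6$ is an embedding, then
$DF\co S^3\to V_{6,3}$ is not null-homotopic.
\end{prop}

\begin{proof}
Suppose that $A_t\co S^3\to V_{6,3}$, $-1\le t\le0$, is a homotopy with
$A_{-1}$ constant and $A_0=DF$. For $x\in S^3$ and $v\in S^2$ put
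\[
\Phi(x,v,t)=
\begin{cases}
A_t(x)\,v, & -1\le t\le0,\\[4pt]
\dfrac{F(x\exp(tv))-F(x\exp(-tv))}{2t}, & 0<t\le\pi/2,
\end{cases}
\]
where $\exp(tv)=\cos t+v\sin t$. The second line is the average of
$DF(x\exp(sv))\,v$ over $-t\le s\le t$, so $\Phi$ is continuous. It has no zero,
since each $A_t(x)$ is injective and $F$ is injective. Clearly
$\Phi(x,-v,t)=-\Phi(x,v,t)$.

Now use $y=xv$ in place of $x$ as the coordinate on $S^3$. The involution
$(x,v,t)\mapsto(x,-v,t)$ becomes $(y,v,t)\mapsto(-y,-v,t)$. At $t=-1$ the value
of $\Phi$ depends only on $v$. At $t=\pi/2$ it is $(F(y)-F(-y))/\pi$, which
depends only on $y$. Hence $\Phi$ descends to the join $S^3*S^2=S^6$, on which
the involution is the antipodal map. This contradicts (c).
\end{proof}

\begin{rem}
By (b) and Smale's classification in $\Rset^6$, the proposition implies that
all embeddings $S^3\hookrightarrow\Rset^6$ are regularly homotopic. That fact is
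classical \cite{smale,kervaire}. The deformation of tangents into secants goes
back to Hopf's proof of the Umlaufsatz \cite{hopf}, and the use of odd maps in
immersion theory to Haefliger and Hirsch \cite{h-h}. We have not seen the
reduction to the Borsuk--Ulam theorem elsewhere.
\end{rem}

\begin{cor}\label{cor:parity}
Let $f\co S^3\looparrowright\Rset^5$ be an immersion and
$F\co S^3\hookrightarrow\Rset^6$ an embedding. Then $\omega(f)$ is even if and
only if $Df\simeq DF$ as maps into $V_{6,3}$.
\end{cor}

\begin{proof}
The inclusion $i\co V_{5,3}\to V_{6,3}$ induces a homomorphism
$i_*\co\Zset\to\Zset_2$ on $\pi_3$. By Proposition~\ref{prop:essential}, both
$i_*[D\iota]$ and $[DF]$ are the non-zero element. Therefore $i_*$ is reduction
modulo $2$, and $i_*\omega(f)=i_*[Df]-[DF]$.
\end{proof}

\subsection{Rourke and Sanderson's flow}\label{subsect:flow}
A normal field $\nu$ of an embedding $F\co S^3\hookrightarrow\Rset^6$ gives a map
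$(DF,\nu)\co S^3\to V_{6,4}$. The next proposition is a special case of the
Compression Theorem, and the proof is that of Rourke and Sanderson \cite{r-s},
which becomes very short in this setting.

\begin{prop}\label{prop:flow}
For any continuous normal field $\nu$ of $F$, there is an embedding $F'$
isotopic to $F$ such that $e$ is a normal field of $F'$ and
$(DF',e)\simeq(DF,\nu)$ in $V_{6,4}$.
\end{prop}

\begin{proof}
After a homotopy, $\nu$ is smooth, of unit length and perpendicular to
$F(S^3)$. As a map $S^3\to S^5$ it omits a value, by Sard's theorem. Rotating
$F$ and $\nu$ together along a path in $SO(6)$, we may assume that it omits
$-e$. Then $u=\nu+e$ satisfies
\[
\langle u,\nu\rangle=\langle u,e\rangle=1+\langle\nu,e\rangle>0.
\]
Since $\langle u,\nu\rangle>0$, the linear homotopy from $\nu$ to $u$ consists
of normal fields. Since $\langle u,e\rangle>0$, a partition of unity extends $u$
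from $F(S^3)$ to a vector field $Y$ on $\Rset^6$ with $\langle Y,e\rangle>0$
everywhere and $Y=e$ outside a ball $B$.

The field $Y$ is bounded, so its flow $\varphi_t$ exists for all $t$. Put
$F_t=\varphi_t\circ F$. A flow preserves its own vector field, so
\[
(DF_t,\,Y\circ F_t)=d\varphi_t\circ(DF,u)
\]
is a homotopy of maps into $V_{6,4}$. The vertical speed $\langle Y,e\rangle$
has a positive lower bound, so $F_T(S^3)$ lies above $B$ for large $T$. Then
$Y\circ F_T=e$, and we take $F'=F_T$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:proj} and \ref{thm:proj2}}
\label{subsect:proof}
\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By Corollary~\ref{cor:parity} there is a homotopy from $Df$ to $DF$ in
$V_{6,3}$. Lift it to the fibre bundle $V_{6,4}\to V_{6,3}$, starting from
$(Df,e)$. The lift ends at $(DF,\nu)$ for some normal field $\nu$ of $F$.
Let $F'=(f',r)\co S^3\to\Rset^5\times\Rset$ be the embedding given by
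Proposition~\ref{prop:flow}. As $e$ is normal to $F'$, the projection $f'$ is
an immersion, and in $V_{6,4}$ we have
\[
(Df',e)\simeq(DF',e)\simeq(DF,\nu)\simeq(Df,e),
\]
the first homotopy being induced by $(f',tr)$, $0\le t\le1$.

On orthonormal frames, the map $V_{5,3}\to V_{6,4}$, $A\mapsto(A,e)$, is the
inclusion of a fibre of the bundle $V_{6,4}\to S^5$ that picks out the last
vector. It is injective on $\pi_3$ because $\pi_4(S^5)=0$. Hence
$\omega(f')=\omega(f)$, and $f'$ is regularly homotopic to $f$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj2}]
Write $F=(f,r)$. The maps $(f,tr)$, $0\le t\le1$, are immersions in $\Rset^6$,
so $Df\simeq DF$ in $V_{6,3}$. By Corollary~\ref{cor:parity}, $\omega(f)$ is
even.
\end{proof}

\begin{rem}
A different route to Theorem~\ref{thm:proj2} alone is suggested in
\cite[Remark~3.9]{takase3}. It relies on results of Ekholm and of Sz\H{u}cs
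about the double point curves of immersions in $\Rset^5$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{b-h}
J.~Bo\'echat and A.~Haefliger,
\textit{Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension
$4$ dans $\Rset^7$}, Essays on Topology and Related Topics, Springer, 1970,
156--166.
\bibitem{borsuk}
K.~Borsuk, \textit{Drei S\"atze \"uber die $n$-dimensionale euklidische
Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.
\bibitem{e-s}
T.~Ekholm and A.~Sz\H{u}cs, \textit{Geometric formulas for Smale invariants of
codimension two immersions}, Topology \textbf{42} (2003), 171--196.
\bibitem{hae1}
A.~Haefliger, \textit{Knotted $(4k-1)$-spheres in $6k$-space},
Ann. of Math. \textbf{75} (1962), 452--466.
\bibitem{hae2}
A.~Haefliger, \textit{Differentiable embeddings of $S^n$ in $S^{n+q}$ for
$q>2$}, Ann. of Math. \textbf{83} (1966), 402--436.
\bibitem{h-h}
A.~Haefliger and M.~W.~Hirsch, \textit{Immersions in the stable range},
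Ann. of Math. \textbf{75} (1962), 231--241.
\bibitem{hopf}
H.~Hopf, \textit{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven},
Compositio Math. \textbf{2} (1935), 50--62.
\bibitem{kervaire}
M.~Kervaire, \textit{Sur l'invariant de Smale d'un plongement},
Comment. Math. Helv. \textbf{34} (1960), 127--139.
\bibitem{r-s}
C.~Rourke and B.~Sanderson, \textit{The compression theorem I},
Geom. Topol. \textbf{5} (2001), 399--429.
\bibitem{skopenkov}
A.~Skopenkov, \textit{A classification of smooth embeddings of $3$-manifolds in
$6$-space}, Math. Z. \textbf{260} (2008), 647--672; arXiv:math/0603429.
\bibitem{smale}
S.~Smale, \textit{The classification of immersions of spheres in Euclidean
spaces}, Ann. of Math. \textbf{69} (1959), 327--344.
\bibitem{steenrod}
N.~Steenrod, \textit{The topology of fibre bundles},
Princeton University Press, 1951.
\bibitem{takase2}
M.~Takase, \textit{A geometric formula for Haefliger knots},
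Topology \textbf{43} (2004), 1425--1447.
\bibitem{takase3}
M.~Takase, \textit{The Hopf invariant of a Haefliger knot},
arXiv:math/0506356.
\end{thebibliography}
\end{document}
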